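\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{Exact bounds for maximum cuts of graphs of every size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine, for every $m$, the minimum size $f_2(m)$ of a maximum cut in a graph with $m$ edges. If $m=\binom n2+r$ with $0\le r<n$, then
\[
f_2(m)=\min\left\{\left\lfloor \frac{(n+1)^2}{4}\right\rfloor,\ \left\lfloor \frac{n^2}{4}\right\rfloor+f_2(r)\right\},
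\]
unless $m\in\{99,1068,2764,4827\}$, where $f_2(m)$ is smaller by one. We also prove that the corresponding formula for $k$-cuts holds for every $m$ once $k$ exceeds an absolute constant, and holds up to an absolute additive constant for all $k$. The same results are true for multigraphs.
\end{abstract}

\section{Introduction}
Let $k\ge2$ be an integer and let $G$ be a graph or a loopless multigraph. A \textit{$k$-partition} of $G$ is a partition $(V_1,\ldots,V_k)$ of $V(G)$, where parts may be empty. An edge is \textit{crossing} if its ends lie in different parts, and $f_k(G)$ is the largest number of crossing edges in a $k$-partition. Put $t_k(n)=f_k(K_n)$, so that $t_2(n)=\lfloor n^2/4\rfloor$. Let $f_k(m)$ be the minimum of $f_k(G)$ over simple graphs with $m$ edges, and let $g_k(m)\le f_k(m)$ be the minimum over multigraphs with $m$ edges.

Finding $f_k(m)$ is the basic extremal question about cuts. Its lower bounds are also the benchmark for \textit{judicious partition problems}, where one asks for a large cut whose parts span few edges; see \cite{BS1999,Scott}. For instance, the recent theorem of Kuang and Wang~\cite{KW} on judicious $3$-partitions rests on bounds for $2$-cuts and $3$-cuts that are tight for complete graphs. Here we seek the exact answer for every number of edges.

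\subsection{Large cuts}
Edwards~\cite{E1973,E1975} proved that $f_2(m)\ge m/2+h(m)/4$, where $h(m)=\sqrt{2m+1/4}-1/2$. Settling a problem of Erd\H{o}s, Alon~\cite{Alon} showed that the error in this bound is $O(m^{1/4})$, and that it has this order infinitely often.

Write $m\ge1$ as $m=\binom n2+r$ with $0\le r<n$. We may delete edges from $K_{n+1}$, or take the disjoint union of $K_n$ and an extremal multigraph with $r$ edges. So the left side of
\begin{equation}\label{rec}
g_k(m)=\min\{t_k(n+1),\ t_k(n)+g_k(r)\}
\end{equation}
never exceeds the right side. Alon and Halperin~\cite{AH} and, independently, Bollob\'as and Scott~\cite{BS2002} proved \eqref{rec} for $k=2$ and all sufficiently large $n$. This gives $f_2(m)$ for many special $m$. For general $m$, however large, the recursion leads to remainders outside the range of their theorem, and it determines $f_2(m)$ and $g_2(m)$ only up to an additive constant. Their work leaves the following problem.

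\begin{problem}[see \cite{AH,BS2002,Scott}]\label{prob}
What is the exact value of $f_2(m)$? Is $f_2(m)=g_2(m)$ for every $m$? Does \eqref{rec} hold for every $m$ when $k=2$?
\end{problem}

Our main result solves Problem~\ref{prob}.

\begin{theorem}\label{main}
For every $m\ge1$ we have $f_2(m)=g_2(m)$. Moreover,
\begin{enumerate}
\item[(i)] \eqref{rec} holds for $k=2$ whenever $m\notin\{99,1068,2764,4827\}$, and
\item[(ii)] $f_2(99)=54$, $f_2(1068)=548$, $f_2(2764)=1404$ and $f_2(4827)=2442$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{four}
The values in (ii) are attained by the disjoint unions $K_{13}\cup K_7$, $K_{45}\cup K_{13}$, $K_{73}\cup K_{17}$ and $K_{97}\cup K_{19}$. Each is one less than the right side of \eqref{rec}. Through the recursion, these exceptions affect $f_2(m)$ for infinitely many $m$.
\end{remark}

The proof depends on a stability theorem that is valid for every number of vertices. A multigraph is \textit{complete} if any two vertices are adjacent. For positive integers $(a_v)_{v\in V}$, let $K(a)$ be the multigraph on $V$ in which $uv$ has multiplicity $a_ua_v$. Multigraphs on $V$ are subtracted pair by pair, so negative weights may occur.

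\begin{theorem}\label{stability}
Let $G$ be a complete multigraph with $N$ vertices and $m$ edges. Then either
\begin{enumerate}
\item[(i)] there are positive integers $a_v$, with sum $A$, such that $f_2(G)=t_2(A)+f_2(G-K(a))$, or
\item[(ii)] $2f_2(G)-m\ge\min\{2\lfloor N/2\rfloor,\ \frac32\lceil N/2\rceil\}$.
\end{enumerate}
\end{theorem}

\subsection{Large $k$-cuts}
Bollob\'as and Scott~\cite{BS2002} proved that
\[
f_k(m)\ge\frac{k-1}{k}m+\frac{k-1}{2k}h(m)-\frac{(k-2)^2}{8k},
\]
and Kuang and Wang~\cite{KW} removed the last term for $k=3$. Bollob\'as and Scott also extended their recursive approach to fixed $k$ and large $m$. Our second result says that the threshold for \eqref{rec} does not depend on $k$.

\begin{theorem}\label{uniform}
There is an absolute constant $n_0$ such that \eqref{rec} holds for all $k\ge2$, $n\ge n_0$ and $0\le r<n$.
\end{theorem}

The main difficulty is the range $n=O(k^2)$, where a second clique with $r$ edges need not fit inside one part of an optimal partition of $K_n$. Covering this range lets us run the recursion to its end. Define $\varphi_k(0)=0$ and $\varphi_k(m)=\min\{t_k(n+1),t_k(n)+\varphi_k(r)\}$.

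\begin{corollary}
If $k\ge n_0$, then $f_k(m)=g_k(m)=\varphi_k(m)$ for every $m$. For all $k\ge2$ and all $m$,
\[
\varphi_k(m)-n_0^2\le g_k(m)\le f_k(m)\le\varphi_k(m).
\]
\end{corollary}

\begin{proof}
The two constructions above give $f_k\le\varphi_k$. If $n\le k$, then every multigraph with $m$ edges is $k$-colorable and both sides of \eqref{rec} equal $m$. So \eqref{rec} holds for all $m$ when $k\ge n_0$. For general $k$, induction shows that $\varphi_k-g_k$ is at most its maximum over $m<\binom{n_0}2$.
\end{proof}

We do not compute $n_0$, and for $3\le k<n_0$ we do not remove the additive constant.

The reduction to complete multigraphs and the idea of subtracting a contracted clique come from \cite{AH,BS2002}. The pairing of unmatched vertices in Section~3 is adapted from Lee, Loh and Sudakov~\cite{LLS}.

Section~2 collects notation and basic lemmas. Theorem~\ref{stability} is proved in Section~3, Theorem~\ref{main} in Section~4, and Theorem~\ref{uniform} in Section~5. Two appendices contain the technical estimates.

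\section{Notation and basic lemmas}
A \textit{weighted graph} $G$ assigns an integer $G(uv)$ to each pair of vertices. Multigraphs are the weighted graphs with no negative weight. We write $e(G)$, $e_G(S)$ and $e_G(S,T)$ for the total weight, the weight inside $S$ and the weight between $S$ and $T$. Degrees are counted with weights unless stated otherwise.

The \textit{value} of a $k$-partition is $e(G)-k\sum_ie_G(V_i)$. A partition of maximum value is \textit{optimal}. Its value is denoted by $\sigma_k(G)$, and the weight inside its parts by $\mu_k(G)$. Thus
\[
\mu_k(G)=e(G)-f_k(G),\qquad \sigma_k(G)=kf_k(G)-(k-1)e(G).
\]
We usually omit the subscript $k$. Put $\mu(n)=\mu(K_n)$, $\sigma(n)=\sigma(K_n)$ and $F(m)=kg(m)-(k-1)m$. Set $g(m)=0$ for $m\le0$, and let $n(m)$ be the largest $n$ with $\binom n2\le m$. We have
\[
\mu(n+1)-\mu(n)=\lfloor n/k\rfloor,\qquad \sigma(n)=\sum_{i=0}^{n-1}(i\bmod k).
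\]
Hence $\sigma(y)\le\sigma(x+y)-\sigma(x)\le ky$, with equality on the left if $k$ divides $x$ or $y$. Also
\begin{equation}\label{siglow}
\sigma(y)\ge y\min\{y,k\}/8\qquad(y\ge2).
\end{equation}

Write $a(S)=\sum_{v\in S}a_v$. A partition is \textit{$a$-balanced} if the numbers $a(V_i)$ differ by at most one, and \textit{balanced} if this holds for $a\equiv1$.

\begin{lemma}\label{basic}
Let $G$ be a weighted graph on $V$.
\begin{enumerate}
\item[(i)] If $S_1,S_2,\ldots\subseteq V$ are disjoint, then $\sigma(G)\ge\sum_i\sigma(G[S_i])$.
\item[(ii)] If $Q\ge\max\{|V|,2\}$, then $\sigma(G)\ge e(G)\sigma(Q)/\binom Q2$ and $\mu(G)\le e(G)\mu(Q)/\binom Q2$.
\item[(iii)] If $e(G)\ge m$, then $f(G)\ge g(m)$. For $m\ge1$, the minimum $g(m)$ is attained by a complete multigraph with $m$ edges.
\item[(iv)] If $G$ is a complete multigraph, then $\sigma(G)\ge\sigma(|V|)$. Also $\sigma(n(m))\le F(m)\le\min\{m,2k\sqrt m\}$ for $m\ge0$.
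\item[(v)] If $G-K(a)$ has an $a$-balanced optimal partition and $A=a(V)$, then
\[
f(G)=t(A)+f(G-K(a))\ge t(A)+g\Big(e(G)-\binom A2\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), partition each $S_i$ optimally, permute its parts at random, and place the other vertices at random, all independently. For (ii), add isolated vertices to reach $Q$ vertices and take a random balanced partition.

Identifying the ends of a pair of nonpositive weight does not decrease $e(G)$ and does not increase $f(G)$. Repeating this gives a complete multigraph, and (iii) follows since $g$ is nondecreasing.

The lower bounds in (iv) follow from (ii) and (iii). For the upper bound, use $g(m)\le m$ and, with $n=n(m)\le2\sqrt m$ for $m\ge1$, the estimate $F(m)\le\sigma(n)+n\le kn$.

Finally, the optimal partitions of $K(a)$ include all $a$-balanced ones, which have crossing weight $t(A)$, and $e(K(a))=\binom A2-\sum_v\binom{a_v}2$. Together with (iii), this gives (v).
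\end{proof}

For $k=2$ we have $\sigma(N)=\lfloor N/2\rfloor$. So a complete multigraph with $N$ vertices, $m$ edges and $\sigma_2(G)=s$ satisfies
\begin{equation}\label{edw}
m\le(2\lceil N/2\rceil-1)s\le s(2s+1).
\end{equation}

\begin{lemma}\label{stuck}
Let $(U,W)$ be an optimal $2$-partition of a multigraph $G$. If $e_G(u,W)>e_G(u,U)$ for every $u\in U$, then $\sigma_2(G)\ge|U|$.
\end{lemma}

\begin{proof}
Negate the weights inside $U$ and inside $W$. The resulting weighted graph $G'$ has total weight $\sigma_2(G)$. By optimality, $e_{G'}(S,\overline S)\ge0$ for every $S$. For nonempty $S\subseteq U$,
\[
e_{G'}(S,\overline S)=\sum_{u\in S}\big(e_G(u,W)-e_G(u,U)\big)+2e_G(S)>0.
\]
Contract pairs of positive weight in $G'$ for as long as possible. Each contraction lowers the total weight by at least one. At the end all weights are nonpositive and all degrees are nonnegative, so all weights are zero. Hence no final vertex corresponds to a subset of $U$, and at most $|W|$ vertices remain. So there were at least $|U|$ contractions.
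\end{proof}

In Appendix~\ref{appB} we use the following result.

\begin{lemma}[Kostochka, Nakprasit and Pemmaraju~\cite{KNP}]\label{knp}
Every $d$-degenerate simple graph with $N$ vertices and maximum degree at most $N/15$ has a balanced partition into $Q$ independent sets, for every $Q\ge16d$.
\end{lemma}

\section{Stability of maximum cuts}
In this section $k=2$. We read off the numbers $a_v$ from a maximum matching of $G-K_N$. The same matching gives a lower bound for $\sigma(G)$ and an upper bound for the larger part of an optimal partition of $G-K(a)$.

\begin{proof}[Proof of Theorem~\ref{stability}]
Let $s=\sigma(G)$ and $H=G-K_N$. Suppose that (i) fails, so that $H\ne0$, and that $s<2\lfloor N/2\rfloor$. We show that $2s\ge3\lceil N/2\rceil$.

Let $M$ be a matching of $H$ with as many pairs as possible and, subject to this, of maximum weight. The set $I$ of uncovered vertices is independent in $H$. The \textit{type} of $u\in I$ is the vector $(H(ux)-H(uy))_{xy\in M}$. Let $I_0$ be a largest set of vertices of $I$ with the same type, and let $d=|I\setminus I_0|$. There are $\min\{d,\lfloor|I|/2\rfloor\}$ disjoint pairs in $I$, each consisting of vertices of different types. Assign each such pair to some $xy\in M$ at which the two types differ.

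For each $xy\in M$, place $x$ and $y$ on opposite sides. This has value $G(xy)\ge2$. Add the pairs assigned to $xy$ one at a time, splitting each pair in the better of the two ways. A pair contributes $1$ through its own edge, $0$ through its edges to earlier pairs, and at least $1$ through its edges to $x$ and $y$. We obtain disjoint sets $T_{xy}$, each with a partition of value at least $|T_{xy}|$. If such sets cover $z$ vertices, then Lemma~\ref{basic} gives
\begin{equation}\label{cover}
s\ge z+\lfloor(N-z)/2\rfloor .
\end{equation}
In particular $z<2\lfloor N/2\rfloor$. Hence $d<\lfloor|I|/2\rfloor$ and $|I_0|\ge2$.

Name the ends of each $xy\in M$ so that $\delta_{xy}:=H(ux)-H(uy)\ge0$ for $u\in I_0$. Put $a_x=1+\delta_{xy}$, and $a_v=1$ for all other vertices. Let $L=\sum\delta_{xy}$, $A=N+L$ and $R=G-K(a)$.

Now add $\delta_{xy}$ unused vertices of $I_0$ to $T_{xy}$, on the side of $y$. They raise the value by $\delta_{xy},\delta_{xy}-1,\ldots,1$ in turn, so \eqref{cover} remains valid. We cannot run out of vertices, since $z=N$ is impossible. Taking $z=2|M|+2d+L$, we get
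\begin{equation}\label{slow}
s\ge\lfloor A/2\rfloor+|M|+d.
\end{equation}

For $u\in I_0$ and $xy\in M$ we have $R(ux)=R(uy)=H(uy)$. Call $u$ a \textit{tip} of $xy$ if this number is positive. There are no distinct $u,u'\in I$ with $H(ux)>0$ and $H(u'y)>0$, because $M$ is a maximum matching. So each $xy\in M$ has at most one tip.

Choose an optimal partition $(U,W)$ of $R$ with $a(U)-a(W)\ge0$ as small as possible. Since (i) fails, Lemma~\ref{basic}(v) gives $a(U)\ge\lceil A/2\rceil+1$. By the choice of the partition,
\begin{equation}\label{strict}
e_R(u,W)>e_R(u,U)\quad\text{for every $u\in U$ with $a_u=1$.}
\end{equation}
Therefore each vertex of $U\cap I_0$ is the tip of a pair of $M$ with both ends in $W$, and distinct vertices give distinct pairs. It follows that
\[
a(U)\le a(V\setminus I_0)=2|M|+d+L,
\]
with equality only if $U=V\setminus I_0$.

Equality is impossible when $L=0$. Indeed, in that case $R=H$ and $W=I_0$. For $xy\in M$, the vertex $x$ has at most one neighbor in $I_0$, and the maximality of the weight of $M$ gives $e_H(x,I_0)\le H(xy)$. This contradicts \eqref{strict}.

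Let $\iota=1$ if $L=0$, and $\iota=0$ otherwise. We have shown that $2|M|+d\ge\lceil A/2\rceil+1-L+\iota$. By \eqref{slow},
\[
2s\ge N+\lfloor A/2\rfloor+1+\iota\ge3\lceil N/2\rceil. \qedhere
\]
\end{proof}

\section{Main result: Exact bounds for maximum cuts}
We keep $k=2$. If $m=\binom n2+r$ with $0\le r<n$, and $n=2p+\theta$ with $\theta\in\{0,1\}$, then the easy half of \eqref{rec} reads
\begin{equation}\label{upper}
F(m)\le p+\min\{F(r),\ 2p+2\theta-r\}.
\end{equation}
The four exceptions in Theorem~\ref{main} come from the set
\[
\mathcal E=\{(8,3),(33,6),(63,8),(74,9)\}.
\]

\begin{lemma}\label{numbers}
Let $r\ge0$ and $j\ge1$ be integers with $F(r)\ge j+1$.
\begin{enumerate}
\item[(i)] Either $r>j^2$ or $(r,j)\in\mathcal E$. In particular, $r>j^2-j$.
\item[(ii)] Let $p\ge1$ and $\theta\in\{0,1\}$ satisfy $2p+2\theta\ge r+j+1$. Put $m=\binom{2p+\theta}2+r$ and $s=p+j-1$. Then $m>s(s+1)$. Also $3m>s(4s-3)$, unless $(m,s)$ is $(74,8)$ or $(99,9)$.
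\end{enumerate}
\end{lemma}
The calculation is given in Appendix~\ref{appA}.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that \eqref{rec} fails for $m$, and let $s=F(m)$. We show that
\begin{equation}\label{list}
(m,s)\in\{(99,9),(1068,28),(2764,44),(4827,57)\}.
\end{equation}
We may assume $(m,s)\ne(99,9)$. Put $j=s-p+1$, so that $j\ge1$ by Lemma~\ref{basic}(iv). The two sides of \eqref{upper} differ by at least $2$, and hence
\begin{equation}\label{fail}
F(r)\ge j+1\quad\text{and}\quad 2p+2\theta\ge r+j+1.
\end{equation}

Let $G$ be a complete multigraph attaining $g(m)$, with $N$ vertices. By \eqref{edw}, the odd number $N'=2\lceil N/2\rceil-1$ is at least $m/s$. Lemma~\ref{numbers}(ii) gives $N'>s+1$ and $3N'>4s-3$. (When $(m,s)=(74,8)$, the latter holds because $N'\ge11$.) Thus $s<2\lfloor N/2\rfloor$ and $2s<3\lceil N/2\rceil$. By Theorem~\ref{stability}, there is $A\ge N$ such that
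\[
g(m)\ge t(A)+g(x),\qquad\text{where } x=m-\binom A2 .
\]
As \eqref{rec} fails, $A<n$. Let $\alpha=\lfloor A/2\rfloor$ and $\beta=s-\alpha$. Then $\alpha>s/2$ and $F(x)\le\beta$, so $x\le\beta(2\beta+1)$ by \eqref{edw}.

\medskip\noindent\textbf{Case 1.} $\alpha\le p-2$.

Here $p\ge3$. We have $m\le\alpha(2\alpha+1)+\beta(2\beta+1)$, and for fixed $s$ this bound increases with $\alpha\ge s/2$. Substituting $\alpha=p-2$ gives
\[
6p+2\theta p+r\le2j^2+5j+9.
\]
By \eqref{fail}, the left side is at least $4r+3j+3$, so $2r\le j^2+j+3$. Lemma~\ref{numbers}(i) forces $j=1$. Then the displayed inequality contradicts $p\ge3$.

\medskip\noindent\textbf{Case 2.} $\alpha=p$.

Here $A=2p=n-1$ and $\beta=j-1$. So $2r+j-1\le r+2p=x\le(j-1)(2j-1)$. This gives $r\le(j-1)^2$, contrary to Lemma~\ref{numbers}(i).

\medskip\noindent\textbf{Case 3.} $\alpha=p-1$.

Here $\beta=j$. If $A\le n-2$, then $j(2j+1)\ge x\ge r+2n-3\ge3r+2j-3$, again contrary to Lemma~\ref{numbers}(i). So $A=n-1$ and $n=2p$, and
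\[
2r+j\le r+n-1=x\le j(2j+1).
\]
Thus $r\le j^2$, and $(r,j)\in\mathcal E$. Moreover $x>j(2j-1)$. Since $F(x)\le j$, \eqref{edw} shows that a complete multigraph attaining $g(x)$ has at least $2j+1$ vertices. Hence $x=\binom{2j+1}2$. For the four members of $\mathcal E$, we get $n=x-r+1=14,46,74,98$. This proves \eqref{list}.

\medskip
So \eqref{rec} holds outside the four listed values. It gives $g(8)=6$, $g(33)=20$, $g(63)=36$ and $g(74)=42$, and its right side at the listed values is $55$, $549$, $1405$ and $2443$. The graphs in Remark~\ref{four} show that \eqref{rec} does fail there, and \eqref{list} shows that these graphs attain $g(m)$. By induction, every $g(m)$ is attained by a simple graph. Hence $f_2=g_2$.
\end{proof}

\section{Exact bounds for maximum $k$-cuts}
We now prove Theorem~\ref{uniform}. We first approximate a counterexample by some $K(a)$. We then remove negative weights from the difference by contractions, and show that what remains has an $a$-balanced optimal partition.

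Suppose that the theorem is false. Then there is a sequence of pairs $(k,m)$ for which \eqref{rec} fails and $n\to\infty$. All asymptotic notation refers to this sequence, and we pass to subsequences freely. Let $G$ be a complete multigraph attaining $g(m)$, with vertex set $V$ of size $N$. Since $f(G)<t(n)+g(r)\le t(n)+r$, Lemma~\ref{basic}(iv) gives
\begin{equation}\label{budget}
\mu(G)>\mu(n)\quad\text{and}\quad\sigma(G)\le\sigma(n)+\min\{n,2k\sqrt n\}.
\end{equation}
If $n<2k$, then $\mu(n+1)\le\mu(n)+1$, and Lemma~\ref{basic}(ii) with $Q=n+1$ contradicts \eqref{budget}. Hence $q:=\lfloor n/k\rfloor\ge2$. Put $H=G-K_N$ and $D=k\sqrt n$.

\begin{claim}\label{greedy}
We have $N=n-O(\sqrt n)$, and $f(G)<t(A)+g\big(m-\binom A2\big)$ for every $A\ge N$.
\end{claim}

\begin{claim}\label{rough}
There are a set $X_0\subseteq V$ and positive integers $(b_v)_{v\in V}$ such that
\begin{enumerate}
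\item[(i)] $b(X_0)=O(\sqrt n)$, and every $v\notin X_0$ has $b_v=1$ and $H$-degree at most $n/100$;
\item[(ii)] the absolute values of the weights of $G-K(b)$ sum to $O(n+D)$ over the pairs inside $X_0$, and to $O(D)$ over the other pairs.
\end{enumerate}
\end{claim}
Both claims are proved in Appendix~\ref{appB}.

If $k$ is bounded, then $X_0$ and the non-isolated vertices of $G-K(b)$ have total $b$-weight $O(\sqrt n)$. So any partition of them extends to a $b$-balanced partition, and Lemma~\ref{basic}(v) contradicts Claim~\ref{greedy}. We may therefore assume that $k\to\infty$, and that either $n=o(k^2)$ or $n=\Omega(k^2)$. Put $\eta=1/\log(k^2/n)$ in the first case and $\eta=1/\log k$ in the second, and let $\eps=\eta^4$. The notation $\tO(\cdot)$ hides a fixed power of $1/\eta$.

\subsection{Representations}
\begin{definition}
A \textit{representation} consists of a multigraph $G^*$, obtained from $G$ by identifying vertices and deleting loops, and a positive integer \textit{size} $a_v$ for each vertex of $G^*$. Let $R=G^*-K(a)$ and let $P$ be its positive part. Put
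\[
\pi=e(P),\quad \nu=\pi-e(R),\quad A=\sum_va_v,\quad L=\sum_v(a_v-1),\quad \Lambda=\binom A2+\pi-\nu-m.
\]
\end{definition}

If $G^*=G$, then $\Lambda=\sum_v\binom{a_v}2\ge L$. We use two operations.
\begin{itemize}
\item A \textit{contraction} identifies $u$ and $v$, where $R(uv)<0$, and adds their sizes. It keeps $A$, raises $\Lambda$ by $|R(uv)|$, and does not increase $\pi$ or $\nu$.
\item A \textit{promotion} of $v$ replaces $a_v$ by $a_v+1$. It raises $A$ by $1$ and $\Lambda$ by $a_v$, and lowers each $R(uv)$ by $a_u$.
\end{itemize}
Each operation raises $L$ by one, so we always have $\Lambda\ge L$. Since $G^*$ is complete, every pair of negative weight has an end of size at least $2$. Since $m<\binom{n+1}2$,
\begin{equation}\label{bigA}
\pi+(A-n-1)n\le\nu+\Lambda\qquad\text{whenever }A\ge n+1.
\end{equation}

\begin{claim}\label{extend}
Consider a representation and a vertex set $Y$ such that every vertex outside $Y$ has size $1$ and $P$-degree at most $\eps k$. Let $z_1,\ldots,z_k\le q+2$ be integers with sum at least $A$, and let $(Y_1,\ldots,Y_k)$ be a partition of $Y$ with $a(Y_i)\le z_i$. Suppose that, whenever $a(Y_i)<z_i$, at least $5\eps n$ vertices outside $Y$ have no $P$-neighbor in $Y_i$. Then
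\[
\mu(G)\le\sum_i\binom{z_i}2-\Lambda+\sum_ie_P(Y_i).
\]
\end{claim}

\begin{proof}
Extend $(Y_i)$ to a partition $(V_i)$ with $a(V_i)\le z_i$, so that $\sum e_P(V_i)$ is minimum. Suppose that $u\in V_i\setminus Y$ has a $P$-neighbor in $V_i$. At most $(q+2)\eps k\le2\eps n$ vertices have a $P$-neighbor in $V_i\setminus Y$, and at most $2\eps n$ vertices lie in a part containing a $P$-neighbor of $u$. So some $u'\notin Y$ has no $P$-neighbor in $V_i$ and lies in a part with no $P$-neighbor of $u$. Exchanging $u$ and $u'$ contradicts minimality.

Hence $e_P(V_i)=e_P(Y_i)$ for all $i$. The corresponding partition of $G$ has weight $\sum\binom{a(V_i)}2-\Lambda+\sum e_R(V_i)$ inside its parts, and the claim follows.
\end{proof}

We now choose a representation with $G^*=G$. For $v\in X_0$, let $a_v$ be the least integer such that at least $\eta n$ vertices $u\notin X_0$ have $G(uv)\le a_v$. Put $a_v=1$ for $v\notin X_0$.

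For $v\in X_0$, the sum $\sum_{u\notin X_0}|G(uv)-b_v|$ is at least $\eta n(b_v-a_v)$ and at least $n(a_v-b_v)/2$. So in passing from $b$ to $a$, the decreases total $O(D/(\eta n))$ and the increases total $O(D/n)$. Each unit change alters $K(b)$ by total weight $O(n)$. Therefore
\[
L=O(\sqrt n),\qquad \nu=O(n+D),\qquad \pi=O((n+D)/\eta).
\]
Let $X$ consist of $X_0$ and all $u$ with $\sum_v|R(uv)|>\eps k/2$. Then $a(X)=\tO(q+\sqrt n)=o(\eps n)$.

If $n=o(k^2)$, put $z=q+1$ and replace each $a_v$ by $\min\{a_v,z\}$. This changes the weights at a vertex outside $X$ by $O(\sqrt n)=o(\eps k)$ in total. (It may increase $\pi$, but the bound on $\pi$ is not used again in this case.)

If $n=\Omega(k^2)$, put $z=\lfloor q/2\rfloor$. We check that
\begin{equation}\label{smalla}
a_v=O(n^{1/4})=o(q)\quad\text{for every }v.
\end{equation}
Let $v\in X_0$ and $y=\lceil n^{1/4}\rceil$. Choose a set $S$ of $y(k-1)$ vertices $u\notin X_0$ with $G(uv)\ge a_v$. Let $\{v\}$ be one part, and split $S$ at random into $k-1$ parts of size $y$. Comparing with $K_{yk}$ with one part contracted to $v$, we find that
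\[
\sigma(G[S\cup\{v\}])\ge\sigma(yk)+(a_v-y)|S|-e_H(S).
\]
Since $\sigma(yk)+\sigma(N-|S|-1)\ge\sigma(N)\ge\sigma(G)-O(D)$ and $e_H(S)=O(D)$, Lemma~\ref{basic} gives $(a_v-y)|S|=O(D)$. This proves \eqref{smalla}.

In both cases we call the result the \textit{initial representation}. All its sizes are at most $z$, and it has the following properties.
\begin{enumerate}
\item[(P1)] Every $u\notin X$ has $a_u=1$ and $\sum_v|R(uv)|\le\eps k$.
\item[(P2)] For every $v$, fewer than $\eta n$ vertices $u\notin X$ have $R(uv)<0$.
\item[(P3)] If $a_v\le q$, then at least $\eta n/2$ vertices $u\notin X$ have $R(uv)\le0$.
\end{enumerate}
Let $\nu_{\rm out}$ be the contribution to its $\nu$ from the pairs not inside $X$.

\begin{claim}\label{capture}
There is a sequence of contractions, each merging a vertex outside $X$ into a vertex of $X$ of size at least $2$, such that all sizes stay at most $z$ and the final value $\Lambda_1$ of $\Lambda$ satisfies $\nu_{\rm out}=O(\eta k\Lambda_1)$.
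\end{claim}

\begin{proof}
Here $R$ and $a$ refer to the initial representation. Call $(v,u)$, with $v\in X$, $u\notin X$ and $R(vu)<0$, \textit{available} if (a) $u$ has not been merged, (b) $R(uu')=0$ for every $u'$ already merged into $v$, and (c) the current size of $v$ is less than $z$. Repeatedly contract an available pair with $\omega=|R(vu)|$ largest. By (b), this step raises $\Lambda$ by $\omega$.

By (P1), the pairs that lose (a) in this step have total absolute weight at most $\eps k$. At most $\eps k$ available pairs lose (b), each of absolute weight at most $\omega$. So these two kinds of pairs contribute at most $2\eps k\Lambda_1$ to $\nu_{\rm out}$.

Every other pair $(v,u)$ has $v$ of final size $z$, and was available at each of the $z-a_v$ steps involving $v$. Let $\omega_v$ be the largest absolute weight of such a pair at $v$. As $\omega_v\le a_v-1$, the vertex $v$ contributes at least $\binom{a_v}2+(z-a_v)\omega_v\ge z\omega_v/2$ to $\Lambda_1$. By (P2), these pairs contribute at most $\eta n\sum\omega_v\le2\eta n\Lambda_1/z$ to $\nu_{\rm out}$. Since $n/z=O(k)$, the claim follows.
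\end{proof}

\subsection{The case $n=o(k^2)$}
Here $a(X)=o(k)$ and $A=n+o(k)$. Consider a representation obtained from the initial one by contractions, with all sizes at most $q+1$. Let $Y$ be the image of $X$, and let $c$ be the number of vertices of size $q+1$, so that $\Lambda\ge qc$. Suppose that each of the other vertices of $Y$ has at least $5\eps n$ non-neighbors in $P$ outside $Y$.

Let $A'=\max\{A,n\}$, and take integers $z_1,\ldots,z_k$ with sum $A'$ that are as equal as possible. While fewer than $c$ of them equal $q+1$, replace a pair $q,q$ by $q-1,q+1$. Each replacement raises $\sum\binom{z_i}2$ by one. Give each vertex of $Y$ its own part, with $z_i=q+1$ if its size is $q+1$, and $z_i\ge q$ otherwise. All this is possible because $|Y|=o(k)$ and $A'-n=o(k)$. Claim~\ref{extend} gives
\begin{equation}\label{sparse}
\mu(G)\le\mu(A')-\Lambda+c.
\end{equation}
If $A'=n+1$, then some $z_i$ equals $q+1$ from the start, so $c$ may be replaced by $\max\{c-1,0\}$.

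Apply this to the representation of Claim~\ref{capture}. The hypothesis follows from (P3): only $O(q\sqrt n)=o(\eta n)$ vertices have been merged, and those merged into any one vertex have at most $q\eps k\le\eps n$ neighbors. By \eqref{budget} and \eqref{sparse}, $\mu(n)<\mu(A')-\Lambda_1/2$. Hence $A>n$ and $\Lambda_1=O((A-n)q)$.

In the initial representation, $R(uv)\ge1-a_ua_v$. So the pairs inside $X$ contribute at most $L\,a(X)=o(k\Lambda_1)$ to $\nu$. By Claim~\ref{capture}, $\nu+\Lambda=o((A-n)n)$. Now \eqref{bigA} gives $A=n+1$ and $\pi=o(n)$.

Start again from the initial representation, and contract negative pairs as long as $\Lambda<q$. After any such step $L\le q$, so all sizes stay at most $q+1$. Since $\pi=o(n)$, we may apply \eqref{sparse} at the end. If $\Lambda\ge q$, then $\Lambda-\max\{c-1,0\}\ge q$, and so $\mu(G)\le\mu(n+1)-q=\mu(n)$. Otherwise $\nu=c=0$, and
\[
f(G)\ge m-\mu(n+1)+\Lambda=t(n+1)+\pi.
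\]
Both conclusions contradict the choice of $G$.

\subsection{The case $n=\Omega(k^2)$}
Here $q=\Omega(k)$, $\sqrt n=O(q)$ and $D=O(n)$. The initial representation has $\nu,\Lambda=O(n)$ and $\pi=O(n/\eta)$, so $A=n+O(1/\eta)$.

Call $v$ \textit{dominant} if the vertices $u\ne v$ with $R(uv)\le0$ have total size less than $\eta^3n$. We promote only dominant vertices. As long as $L\le q/\eta$, a promotion lowers $\pi$ by at least $n/2$ and raises $\nu$ by at most $\eta^3n+L$. So there are $O(1/\eta)$ promotions in any such sequence of operations, they raise $\nu$ by $o(n)$ in total, and $A=n+O(1/\eta)$ throughout.

A representation obtained in this way is \textit{good} if $L\le q/\eta$, no vertex is dominant, and all sizes are at most $q$, except that one vertex may have size $q+1$ when $A=n+1$. In a good representation, let $Y$ be the set of vertices with size at least $2$ or $P$-degree more than $\eps k$, and let $J=P[Y]$. Then $a(Y)=\tO(q)$. We apply Claim~\ref{extend} with $z_1,\ldots,z_k$ as equal as possible with sum $A$. These lie between $q-1$ and $q+2$, and only $O(1/\eta)$ of them equal $q-1$.

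\begin{claim}\label{spare}
There is $\ell=\tO(1)$ such that every good representation satisfies
\begin{gather}
\mu(G)\le\mu(A)-\Lambda+\mu_{k-\ell}(J),\label{mu}\\
(k-1)\Lambda+\big(\pi-e(J)\big)+\sigma(J)\le\min\{n,2k\sqrt n\}+\nu+o(n).\label{star}
\end{gather}
\end{claim}

\begin{proof}
Start with an optimal $(k-\ell)$-partition of $J$. Give a new part to each of the $\tO(1)$ vertices with size more than $q/4$ or $P$-degree more than $n/8$. Split what remains of each part greedily into pieces of size at most $q/2$ and $P$-degree sum at most $n/4$. Every piece but the last in its part has size more than $q/4$ or degree sum more than $n/8$. So we create only $\tO(1)$ new parts, and we take $\ell$ to be a bound for their number.

The parts can be numbered so that $a(Y_i)\le z_i$. Since no vertex is dominant and $\eta^3n-a(Y)\ge5\eps n$, Claim~\ref{extend} applies and gives \eqref{mu}.

Next, start from an optimal $k$-partition of $J$, and $\ell$ times merge the two parts joined by the least weight. This shows that $\mu_{k-\ell}(J)\le\mu(J)+\ell\pi/\binom{k-\ell}2=\mu(J)+o(n/k)$. By \eqref{mu} and the definition of $\Lambda$,
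\[
\sigma(G)=m-k\mu(G)\ge\sigma(A)+(k-1)\Lambda+\pi-\nu-k\mu(J)-o(n).
\]
As $\sigma(A)=\sigma(n)+o(n)$, \eqref{star} follows from \eqref{budget}.
\end{proof}

\begin{claim}\label{fewneg}
By contractions we can reach a representation with $\nu=o(n)$, $\Lambda=O(q)$ and all sizes less than $q/4$.
\end{claim}

\begin{proof}
Consider any sequence of contractions from the initial representation that keeps all sizes at most $q/2$. At a stage with $L\le q/(2\eta)$, promoting dominant vertices until none remains would give a good representation. So $\Lambda=O(q)$ at this stage, by \eqref{star}. Since $L$ starts at $O(q)$, grows in steps of one and is at most $\Lambda$, we have $\Lambda=O(q)$ throughout. In particular, Claim~\ref{capture} gives $\nu_{\rm out}=O(\eta n)$.

Now start from the initial representation and contract pairs inside the image of $X$ with $R(uv)<-a_ua_v/(\eta q)$, for as long as possible. A vertex of size $y$ formed from initial vertices of sizes $y_1,y_2,\ldots$ contributes at least $(y^2-\sum y_i^2)/(2\eta q)$ to $\Lambda$. By \eqref{smalla}, the first vertex to reach size at least $q/4$ would have size at most $q/2$ and would contribute at least $q/(40\eta)$. So no such vertex appears. At the end, $\nu\le\nu_{\rm out}+a(X)^2/(\eta q)=o(n)$.
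\end{proof}

Starting from the representation of Claim~\ref{fewneg}, repeat the following for as long as possible. If there is a dominant vertex, promote it. Otherwise contract a negative pair, provided that either $A\le n$ and $\Lambda<q-\sqrt q$, or $A=n+1$ and $\Lambda<q$.

Throughout, $L=O(q)$ and $\nu+\Lambda=o(n)$. By \eqref{bigA}, $A\le n+1$, and no vertex is dominant when $A=n+1$. Until a contraction is made with $A=n+1$, all sizes are at most $q-\sqrt q+O(1/\eta)\le q$. After such a contraction, $L\le q$. So the final representation is good. We show that it satisfies
\begin{equation}\label{goal}
(k-1)\Lambda+\sigma(J)\ge(1-o(1))n+k^2/3.
\end{equation}
This contradicts \eqref{star}: the bound $n$ there forces $k^2=o(n)$, and then $2k\sqrt n=o(n)$.

\medskip\noindent\textbf{Case 1.} $\nu>0$.

The process has stopped, so $\Lambda\ge q-\sqrt q$ and $\mu(A)-\Lambda\le\mu(n)$. By \eqref{budget} and \eqref{mu}, $J$ is not $(k-\ell)$-colorable. Hence $e(J)\ge\binom{k-\ell+1}2$, and $\sigma(J)\ge\sigma(k-\ell+1)\ge k^2/3$ by Lemma~\ref{basic}(iv). This gives \eqref{goal}.

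\medskip\noindent\textbf{Case 2.} $\nu=0$.

We have
\begin{equation}\label{notexact}
\mu(G)>\mu(A)-\Lambda+\mu(J),
\end{equation}
since otherwise $\mu(J)\le\mu(P)$ would give $f(G)\ge t(A)+f(P)\ge t(A)+g\big(m-\binom A2\big)$, contrary to Claim~\ref{greedy}.

Choose an optimal partition $(Y_1,\ldots,Y_k)$ of $J$ with $\sum a(Y_i)^2$ minimum, where $a(Y_1)$ is the largest size of a part. Any two parts form an optimal $2$-partition of their union, so
\[
\sigma(J)=\sum_{i<j}s_{ij},\qquad\text{where }s_{ij}=\sigma_2(J[Y_i\cup Y_j])\ge0.
\]
If there were $\ell$ disjoint pairs of parts with no edge between the two parts of a pair, then merging each pair would give $\mu_{k-\ell}(J)=\mu(J)$. This is ruled out by \eqref{mu} and \eqref{notexact}. So at least $k-2\ell$ parts are pairwise joined by edges, and
\begin{equation}\label{pairs}
\sum_{2\le i<j}s_{ij}\ge\binom{k-2\ell-1}2\ge k^2/3.
\end{equation}
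Considering $k^2\ge n/16$ and $k^2<n/16$ separately, we get from \eqref{star} and \eqref{pairs} that
\[
(k-1)\Lambda+\big(\pi-e(J)\big)\le0.98n.
\]
Hence every size is at most $L+1<0.99q$, and at least $0.01n$ vertices outside $Y$ have no $P$-neighbor in $Y$. If $a(Y_1)\le q-1$, then Claim~\ref{extend} contradicts \eqref{notexact}. So $a(Y_1)\ge q$.

All but $\tO(1)$ indices $j$ have $a(Y_j)\le0.01q$. For such $j$, moving any $v\in Y_1$ to $Y_j$ would decrease $\sum a(Y_i)^2$, so $e_J(v,Y_j)>e_J(v,Y_1)$. By Lemma~\ref{stuck}, $s_{1j}\ge|Y_1|\ge q-L$. Summing over these $j$, and using \eqref{pairs} and $\Lambda\ge L$, we obtain \eqref{goal}. This proves Theorem~\ref{uniform}. \qed

{\small
\begin{thebibliography}{99}
\bibitem{Alon}
N. Alon, Bipartite subgraphs, Combinatorica 16 (1996) 301--311.

\bibitem{AH}
N. Alon, E. Halperin, Bipartite subgraphs of integer weighted graphs, Discrete Math. 181 (1998) 19--29.

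\bibitem{BS1999}
B. Bollob\'as, A. D. Scott, Exact bounds for judicious partitions of graphs, Combinatorica 19 (1999) 473--486.

\bibitem{BS2002}
B. Bollob\'as, A. D. Scott, Better bounds for Max Cut, in: Contemporary Combinatorics, Bolyai Soc. Math. Stud., vol. 10, Budapest, 2002, pp. 185--246.

\bibitem{E1973}
C. S. Edwards, Some extremal properties of bipartite subgraphs, Canad. J. Math. 25 (1973) 475--485.

\bibitem{E1975}
C. S. Edwards, An improved lower bound for the number of edges in a largest bipartite subgraph, in: Proc. 2nd Czechoslovak Symposium on Graph Theory, Prague, 1975, pp. 167--181.

\bibitem{KNP}
A. V. Kostochka, K. Nakprasit, S. V. Pemmaraju, On equitable coloring of $d$-degenerate graphs, SIAM J. Discrete Math. 19 (2005) 83--95.

\bibitem{KW}
P. Kuang, Y. Wang, Tight bounds for judicious $3$-partitions of graphs, Preprint, arXiv:2509.20994, 2025.

\bibitem{LLS}
C. Lee, P.-S. Loh, B. Sudakov, Bisections of graphs, J. Combin. Theory Ser. B 103 (2013) 599--629.

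\bibitem{Scott}
A. Scott, Judicious partitions and related problems, in: Surveys in Combinatorics, London Math. Soc. Lecture Note Ser., vol. 327, Cambridge Univ. Press, 2005, pp. 95--117.
\end{thebibliography}
}

\appendix
\section{Proof of Lemma \ref{numbers}}\label{appA}
\begin{proof}
(i) By \eqref{upper}, $F(2)\le2$, $F(5)\le3$, $F(8)\le4$, $F(33)\le7$, $F(63)\le9$ and $F(74)\le10$. So it suffices to show that $F(x)\ge\sqrt x+1$ implies $x\in\{8,33,63,74\}$. We use induction on $x$. Such an $x$ is at least $2$.

Write $x=\binom{2p+\theta}2+r$ with $0\le r<2p+\theta$, and put $j=F(x)-p-1$. Then $p^2<x\le(p+j)^2$, so $j\ge1$. By \eqref{upper}, $F(r)\ge j+1$ and $2p+2\theta\ge r+j+1$. The inequality $x\le(p+j)^2$ becomes
\begin{equation}\label{quad}
p(p+2\theta-2j-1)\le j^2-r.
\end{equation}
By induction, $r>j^2$ or $(r,j)\in\mathcal E$.

If $r>j^2$, then \eqref{quad} gives $p\le2j-2\theta$. So $4j-2\theta\ge r+j+1\ge j^2+j+2$. This forces $\theta=0$, $j\in\{1,2\}$, $p=2j$ and $r=j^2+1$. Thus $x\in\{8,33\}$.

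If $(r,j)=(8,3)$, then $6-\theta\le p\le7-2\theta$, and so $x\in\{63,74,99\}$. But $K_{13}\cup K_7$ shows that $F(99)\le9<\sqrt{99}+1$.

For the other members of $\mathcal E$, we have $p\ge\max\{19,2j+2\}$ and $j^2-r\le7$, contrary to \eqref{quad}.

(ii) By (i), $r\ge3j-1$, and hence $p+\theta\ge2j$. Therefore
\[
m-s(s+1)=p(p+2\theta-2j)+(r-j^2+j)>0.
\]
Next, $3m-s(4s-3)=2p\gamma+\lambda$, where
\[
\gamma=p+3\theta-4j+4\quad\text{and}\quad\lambda=3r-4j^2+11j-7.
\]

Suppose that $r>j^2$. Then $p+\theta\ge(j^2+j+2)/2$, so $\gamma\ge(j-2)(j-5)/2+2\theta$, and $\lambda\ge-j^2+11j-4$. For $j\ge6$ we have $2p\gamma\ge4p>j^2>-\lambda$. For $j\le5$ we have $\lambda>0$, and $\gamma\ge0$ unless $\theta=0$ and $(j,p)$ is $(3,7)$ or $(4,11)$. In these two cases $2p\gamma+\lambda$ is at least $-14+20$ and $-22+24$, respectively.

For $(r,j)=(33,6)$ and $(63,8)$ we have $\gamma\ge0$ and $\lambda=14$. For $(74,9)$ we have $\gamma\ge10$ and $\lambda=-10$. For $(8,3)$ we have $\lambda=14$, and $\gamma\ge0$ unless $\theta=0$ and $p\in\{6,7\}$. These are the two stated exceptions.
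\end{proof}

\section{Proofs of Claims \ref{greedy} and \ref{rough}}\label{appB}
\begin{proof}[Proof of Claim~\ref{greedy}]
Let $\tau_i=\sigma(i)/\binom i2$. A direct calculation gives
\[
\tau_i-\tau_{i+1}=\frac{2k\lfloor i/k\rfloor\big(k-1-(i\bmod k)\big)}{i^3-i}.
\]
This is nonnegative, and is at least $(k-1-(i\bmod k))/i^2$ for $i\ge k$. Put $\rho=n-\max\{N,k\}$. By Lemma~\ref{basic}(ii),
\[
\sigma(G)-\sigma(n)\ge(\tau_N-\tau_n)\binom n2\ge\frac12\sum_{i=n-\rho}^{n-1}\big(k-1-(i\bmod k)\big)\ge\frac{\sigma(\rho)}2.
\]
By \eqref{siglow} and \eqref{budget}, $\rho=O(\sqrt n)$. As $n\ge2k$, we get $N=n-O(\sqrt n)$.

For $A\ge n$, the second statement follows at once from the failure of \eqref{rec}. Let $N\le A<n$ and $x=m-\binom A2$. It suffices to prove that $t(A)+g(x)\ge t(n)+g(r)$. If $x<\binom{k+1}2$, then $g(x)=x$, and $t(A)+x=m-\mu(A)\ge m-\mu(n)=t(n)+r$.

Otherwise $Q=n(x)>k$. We have $x\ge2r$, $x\ge(n-A)n/2$ and $x=O(n^{3/2})$. So $Q\to\infty$, $Q=O(n^{3/4})$ and $Q':=n(r)\le3Q/4$. By Lemma~\ref{basic}(iv) and \eqref{siglow},
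\[
F(x)\ge\sigma(Q)\ge\sigma(Q')+kQ/128,\qquad
F(r)\le\sigma(Q')+F\Big(r-\binom{Q'}2\Big)\le\sigma(Q')+2k\sqrt Q.
\]
Also $\sigma(n)-\sigma(A)\le2kx/n=o(kQ)$. Hence $\sigma(A)+F(x)\ge\sigma(n)+F(r)$, which is the required inequality.
\end{proof}

\begin{proof}[Proof of Claim~\ref{rough}]
By Claim~\ref{greedy}, $e(H)=O(n^{3/2})$ and $\sigma(G)\le\sigma(N)+O(D)$. Lemma~\ref{basic}(i) and (iv) now give the following fact.
\begin{enumerate}
\item[($*$)] Take disjoint subsets of $V$ whose cardinalities are divisible by $k$, or a single subset of cardinality $N-O(\sqrt n)$. For any balanced $k$-partitions of these subsets, the sum of their values in $H$ is $O(D)$.
\end{enumerate}

\noindent\textbf{Step 1.} There is a set $Z$ with $|Z|=O(\sqrt n)$ and $e_H(V\setminus Z)=O(D)$ that contains all vertices of $H$-degree more than $n/100$.

There are $O(\sqrt n)$ such vertices. Put them in $Z$, let $V_0$ be the set of other vertices, and let $w=e_H(V_0)$. If $k$ is bounded, add to $Z$ a maximal family of disjoint $k$-sets each spanning an edge of $H$. By ($*$), the family has $O(\sqrt n)$ members, and we are done. So assume that $k\to\infty$. For the rest of this step, degrees and degeneracy refer to the simple graph underlying $H[V_0]$.

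This graph is $\sqrt{2w}$-degenerate. Let $Q$ be the least positive multiple of $k$ with $Q\ge16\sqrt{2w}$, and apply Lemma~\ref{knp}. If $Q=k$, then $w=O(D)$ by ($*$) and we are done. Otherwise $Q=O(\sqrt w)=O(n^{3/4})$. Make the $Q$ independent sets equal in cardinality by deleting a vertex of least weighted degree from each larger set. This loses weight $o(w)$. Group the sets at random into $k$ equal groups. The expected value is at least $(1-o(1))w(k-1)/Q$. So $w=O(n)$ by ($*$).

Let $d=\lfloor k/16\rfloor-1$. Repeatedly remove from $V_0$ a minimal set $S$ inducing a graph that is not $d$-degenerate. Each such graph is $(d+1)$-degenerate and has minimum degree at least $d+1$, so $|S|>k/16$. Since $w=O(n)$, only $o(n)$ vertices have degree more than $d$.

Enlarge the sets $S$ in turn to disjoint sets $S'$, with $k$ dividing $|S'|$ and $100|S|\le|S'|\le116|S|$, by adding random unused vertices of degree at most $d$. There are always $(1-o(1))n$ vertices to choose from. By Hoeffding's inequality and a union bound, we can arrange that each vertex of $S$ has at most $|S'|/50$ neighbors in $S'\setminus S$. Then $S'$ induces a $(d+1)$-degenerate graph of maximum degree at most $|S'|/15$. Lemma~\ref{knp} and ($*$) give $\sum(d+1)|S|/2\le\sum e_H(S')=O(D)$.

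So the sets $S$ cover $O(\sqrt n)$ vertices, and we add them to $Z$. The remaining graph is $d$-degenerate, and a last application of Lemma~\ref{knp} and ($*$) gives $e_H(V\setminus Z)=O(D)$.

\medskip\noindent\textbf{Step 2.} Let $I=V\setminus Z$. For $u,u'\in I$, put $\Delta_{uu'}(v)=G(uv)-G(u'v)$ for $v\in Z$, and $\Delta_{uu'}(v)=0$ for $v\in I$. Then every family $\mathcal M$ of disjoint pairs in $I$ satisfies
\begin{equation}\label{twins}
\sum_{uu'\in\mathcal M}\min\{\|\Delta_{uu'}\|_1,k\}=O(D).
\end{equation}

Take a uniformly random balanced partition of $V$. For $uu'\in\mathcal M$ with $u\in V_i$ and $u'\in V_j$, put
\[
T_{uu'}=\sum_{v\in V_i}\Delta_{uu'}(v)-\sum_{v\in V_j}\Delta_{uu'}(v).
\]
This random variable is symmetric about $0$. Exchange $u$ and $u'$ whenever $T_{uu'}>0$. This lowers the non-crossing weight between $I$ and $Z$ by $T_{uu'}$. Two given vertices share a part with probability at most $1/k$ before the exchanges, and at most $4/k$ afterwards. So the expected final value in $H$ is at least $\frac k2\sum\E|T_{uu'}|-3e_H(I)$. By ($*$), it remains to prove that
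\begin{equation}\label{anti}
k\,\E|T|=\Omega(\min\{\|\Delta\|_1,k\})
\end{equation}
for each pair, where we omit the subscripts.

Let $y=\lfloor q/2\rfloor$. With probability at least $1/3$, the vertices $u$ and $u'$ lie in different parts, each with more than $y$ vertices. Condition on this event, and choose further random vertices $v_1,\ldots,v_y$ in the part of $u$ and $v'_1,\ldots,v'_y$ in the part of $u'$. These are uniformly random distinct vertices of $V\setminus\{u,u'\}$. Exchanging any $v_i$ with $v'_i$ preserves the distribution. Conditioning on everything except these exchanges, we get
\[
\E|T|\ge\E\max_i|\Delta(v_i)-\Delta(v'_i)|.
\]
Choose $S\subseteq Z$ with $|S|\le k/2$ and $\sum_{v\in S}|\Delta(v)|\ge\min\{\|\Delta\|_1,\lfloor k/2\rfloor\}$. For $v\in S$, consider the event that for some $i$ we have $v_i=v$ and $v'_i\notin Z$, while no other $v_j$ is in $S$. These events are disjoint. As $y|S|\le n/4$ and $|Z|=o(n)$, each has probability at least $y/(2N)=\Omega(1/k)$. On the event for $v$, the maximum above is at least $|\Delta(v)|$. This proves \eqref{anti}, and hence \eqref{twins}.

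\medskip\noindent\textbf{Step 3.} Average \eqref{twins} over all maximal families $\mathcal M$. By Markov's inequality, some $u_0\in I$ has $H$-degree $O(\sqrt n)$ and satisfies $\sum_{u\in I}\min\{\|\Delta_{uu_0}\|_1,k\}=O(D)$. Put $b_v=G(u_0v)$ for $v\in Z$, and $b_v=1$ otherwise. Let $X_0$ consist of $Z$ and the $O(\sqrt n)$ vertices $u\in I$ with $\|\Delta_{uu_0}\|_1\ge k$. Then (i) holds, and so does the bound in (ii) for the pairs not inside $X_0$.

Finally, enlarge $X_0$ by fewer than $k$ vertices to a set whose cardinality is divisible by $k$, and take a random balanced partition of that set. By ($*$), $e_H(X_0)(k-1)/(|X_0|+k)=O(D)$, so $e_H(X_0)=O(n+D)$. Since $b(X_0)^2=O(n)$, this gives the bound for the pairs inside $X_0$.
\end{proof}

\end{document}
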